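# Folding sequences and non-uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb, Hruska and Thomas conjectured that no non-uniform lattice in the automorphism group of Bourdon's building $I_{p,q}$ is finitely generated. Here the conjecture is disproved for every $p\ge5$ and every $q\ge 8p+16$. The lattices are limits of infinite sequences, resembling folding sequences, along which finite stabilizers grow although no generator is added. A bound linear in $p$ is of the right order, since the conjecture holds when $q<p/2$. The construction applies to all right-angled buildings with sufficiently large panels: such a building has a finitely generated non-uniform lattice if and only if it has one end.

## 1 Introduction

A group $\Gamma$ of automorphisms of a locally finite building is a *lattice* if its chamber stabilizers are finite and the sum of $1/|\Gamma_x|$, taken over one chamber $x$ from each orbit, converges. It is *uniform* if there are only finitely many orbits. A non-uniform lattice on a tree is never finitely generated [1], whereas lattices in simple algebraic groups of higher rank always are.

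Bourdon's building $I_{p,q}$ [4] lies between these cases. It is the simply connected complex of right-angled hyperbolic $p$-gons, $p\ge5$, in which every vertex link is the complete bipartite graph $K_{q,q}$. It has dimension two, but it is cut apart by walls which are trees. Farb, Hruska and Thomas [8] asked for which complexes every non-uniform lattice fails to be finitely generated, and they conjectured that $I_{p,q}$ is such a complex.

Non-uniform lattices on $I_{p,q}$ have been obtained from Kac–Moody groups [5], [16] and from tree lattices [19]. Thomas and Wortman [20] proved that a non-uniform lattice on a right-angled building is not finitely generated if it has a strict fundamental domain. Gandini [9] proved that a non-uniform lattice on a contractible two-dimensional complex is never finitely presented. To my knowledge these are the best previous results, and finitely generated non-uniform lattices on right-angled buildings have been known only on products.

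We show in Section 4 that the conjecture is false. The building $I_{p,q}$ has a finitely generated non-uniform lattice whenever $q\ge 24\lceil p/3\rceil$, and for even $p$ whenever $q\ge6p$. In Section 5 we answer the general question for right-angled buildings with large panels. Such a building has a finitely generated non-uniform lattice exactly when its defining graph is not complete and has no separating clique. This is the condition for the building to have one end [21]. We also show that the conjecture is true for $q<p/2$. The values of $q$ between these linear bounds are not settled here.

That the conjecture might fail is suggested by Dunwoody's folding sequences [7]. Bestvina and Feighn [3] factored maps between trees with a fixed group into folds. Dunwoody allowed the group to change, by adding *vertex morphisms*, which impose relations in a vertex group. A fold may enlarge an edge group by pulling elements along the edge, but neither operation needs a new generator. So the limit of an infinite sequence is finitely generated, even when it contains an infinite ascending chain of finite subgroups. His inaccessible group [6] arises in this way. A lattice acts on the tree dual to a family of disjoint walls, and a non-uniform lattice contains arbitrarily large finite subgroups. We build a lattice whose whole cusp can be viewed as produced from a compact part by pulling elements across walls and imposing relations.

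Several ideas are borrowed. The local test in Lemma 2.1 is a low-dimensional form of the Morse lemma of Bestvina and Brady [2]. The height function in Section 3 is that of Serre [17] and Stuhler [18]. Letting a move across one wall reverse the direction of other walls is an idea of Jankiewicz, Norin and Wise [12]. The result for $q<p/2$ is an application of the perimeter method of McCammond and Wise [15], as extended to groups of automorphisms by Martínez-Pedroza and Wise [13]. It is included to show that the order of our bound is correct.

## 2 Folding

Let $\Delta$ be a finite simple graph with vertex set $I$. For $i\in I$ let $\mathrm{Lk}(i)$ be the set of neighbours of $i$, and put
$$\mathrm{St}(i)=\mathrm{Lk}(i)\cup\{i\},\qquad N(i)=I-\mathrm{St}(i).$$
A clique is allowed to be empty. It *separates* $\Delta$ if its removal leaves a disconnected graph.

Given integers $q_i\ge2$, let $P$ be the group with generators $s_i$, $i\in I$, and relations $s_i^{q_i}=1$ and $[s_i,s_j]=1$ for adjacent $i,j$. The *right-angled building* $X$ has the elements of $P$ as its chambers. For $J\subset I$ the *$J$-residues* are the left cosets of $P_J=\langle s_j: j\in J\rangle$, and the $\{i\}$-residues are called *$i$-panels*. Two chambers in one $i$-panel are *$i$-adjacent*. Every right-angled building in which all $i$-panels have $q_i$ chambers is of this form [10].

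We write $\mathrm{Aut}(X)$ for the group of permutations of the chambers that preserve each adjacency relation. The building $I_{p,q}$ is the case where $\Delta$ is a $p$-cycle and every $q_i$ equals $q$. There $\mathrm{Aut}(X)$ has finite index in the group of all automorphisms of the polygonal complex, so it makes no difference which group is used.

More generally, let $\Omega$ be a set with a partition into $i$-panels for each $i$. Suppose that for adjacent $i,j$ every $\{i,j\}$-residue is a *grid*, that is, each of its $i$-panels meets each of its $j$-panels in exactly one chamber. We form a 2-complex with vertex set $\Omega$ as follows. It has an edge of type $i$ for each pair of distinct $i$-adjacent chambers, a triangle for each triple in a panel, and a square for each $2\times2$ subgrid. A subset of $\Omega$ is identified with the subcomplex of all cells whose vertices it contains. The complex $X$ is simply connected, by the presentation of $P$.

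Let $Y\subset Y'$ be sets of chambers. We say that $Y'$ is *folded from* $Y$ if each component of $Y'$ contains exactly one component of $Y$, and the inclusion of that component is surjective on fundamental groups.

For $x\in Y'-Y$, call $i\in I$ an *exit* at $x$ if the $i$-panel of $x$ meets $Y$. Two exits $i,j$ that are adjacent in $\Delta$ are *linked* if there is a square with sides of types $i$ and $j$, one corner at $x$, and the other three corners in $Y$.

**Lemma 2.1.** *Suppose the following conditions hold.*

**(F1)** *Every $x\in Y'-Y$ has an exit, and any two exits at $x$ are joined by a chain of linked exits.*

**(F2)** *If $x,x'\in Y'-Y$ are distinct and $i$-adjacent, and $i$ is not an exit at $x$, then the edge $xx'$ is a side of a square whose other two corners are in $Y$.*

*Then $Y'$ is folded from $Y$.*

*Proof.* Let $Z$ be the universal cover of a component of $Y'$, and let $Z_0$ be the preimage of $Y$. It suffices to show that $Z_0$ is non-empty and connected.

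We assign a component $c(z)$ of $Z_0$ to each vertex $z$ of $Z$. If $z\in Z_0$, take the component containing $z$. Otherwise follow an edge from $z$ to $Z_0$. Two such edges of the same type lie in a triangle, so they reach the same component. Edges whose types are linked exits also reach the same component, since the square lifts. By (F1), $c(z)$ is well defined.

Now consider an edge of type $i$ with both ends outside $Z_0$. If $i$ is an exit, a triangle shows that $c$ takes the same value at the two ends. If not, the square given by (F2) shows this. Hence $c$ is constant. ∎

The terminology is explained by the trees dual to walls. Fix $i\in I$. Call the residues of types $\mathrm{Lk}(i)$, $\mathrm{St}(i)$ and $I-\{i\}$ *sheets*, *walls* and *blocks* respectively. The sheets are the edges, and the walls and blocks the vertices, of the Bass–Serre tree of
$$P=P_{\mathrm{St}(i)}*_{P_{\mathrm{Lk}(i)}}P_{I-\{i\}}.$$

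Let $\Gamma\le\mathrm{Aut}(X)$ have finite chamber stabilizers, and let $Y$ be a connected $\Gamma$-invariant set of chambers with finitely many orbits. Replace each sheet, wall and block by the components of its intersection with $Y$. This gives a connected $\Gamma$-graph $S(Y)$. Let $T(Y)$ be its universal cover, and let $G(Y)$ be the fundamental group of the quotient graph of groups. Thus $G(Y)$ acts on $T(Y)$, and there is an exact sequence
$$1\to\pi_1S(Y)\to G(Y)\to\Gamma\to1.$$
The quotient graph is finite. Each vertex or edge group acts on a connected locally finite graph with finite stabilizers and finitely many orbits, so it is finitely generated. Hence $G(Y)$ is finitely generated. An inclusion $Y\subset Y'$ of two such sets induces a morphism $T(Y)\to T(Y')$ and a homomorphism $G(Y)\to G(Y')$ which is injective on stabilizers.

**Theorem 2.2.** *Let $\Gamma\le\mathrm{Aut}(X)$ have finite chamber stabilizers. Suppose that $X$ is the union of $\Gamma$-invariant sets $Y_0\subset Y_1\subset\cdots$, each with finitely many orbits and each folded from its predecessor. Then every $Y_m$ is connected, the maps $G(Y_m)\to G(Y_{m+1})$ are surjective, and their direct limit is $\Gamma$. In particular $\Gamma$ is finitely generated.*

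*Proof.* Any two chambers of $Y_m$ are joined in some later term of the sequence. The inclusions are injective on components, so $Y_m$ is connected.

Every cell of $Y_m$ lies in a wall or a block, and a wall meets a block in a sheet or not at all. So van Kampen's theorem gives a surjection $\pi_1Y_m\to\pi_1S(Y_m)$, compatible with the inclusions. It follows that $\pi_1S(Y_m)\to\pi_1S(Y_{m+1})$ is onto, and hence so is $G(Y_m)\to G(Y_{m+1})$.

The direct limit of the graphs $S(Y_m)$ is the tree $S(X)$. Therefore the groups $\pi_1S(Y_m)$ have trivial direct limit, and the groups $G(Y_m)$ have direct limit $\Gamma$. So $\Gamma$ is a quotient of the finitely generated group $G(Y_0)$. ∎

Dunwoody [7, Theorem 2.1] factors a morphism into folds and vertex morphisms under the following hypotheses: the source has finite quotient, the target is minimal with finitely generated edge groups, and the homomorphism is surjective and injective on stabilizers. So when the trees $T(Y_m)$ are minimal they refine to a folding sequence in his sense. A row of squares as in (F2) carries a loop from one sheet of a wall to another, which is the effect of a fold of Type II. Below we need only the conclusion of Theorem 2.2.

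## 3 Twisted products

We start from an arithmetic lattice on a product of trees. Let $r\ge2$, and let $\ell$ be a prime power with $\ell+1\ge r$. Choose distinct rational points $w_1,\dots,w_r$ on the projective line over $\mathbf F_\ell$. Let $F$ be the function field, and let $A\subset F$ be the ring of functions with no poles outside these points. Put $\Lambda=GL_2(A)/A^*$.

Let $B_t$ be the Bruhat–Tits tree at $w_t$, which has valency $\ell+1$. The group $\Lambda$ acts faithfully on
$$V=VB_1\times\cdots\times VB_r.$$
We give $V$ the sum $d$ of the metrics of the factors. The next lemma is standard (see [17, Chapter II] and [18]), and we include the short proof.

**Lemma 3.1.** *There is a $\Lambda$-invariant function $h$ from $V$ onto $\{0,1,2,\dots\}$ with the following properties.*

**(a)** *The group $\Lambda$ is transitive on $h^{-1}(n)$, with finite stabilizers of order at least $\ell^{n+1}$.*

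**(b)** *For each $y\in V$ there are functions $b_t\colon VB_t\to\mathbf Z$ such that*
$$h(y')=b_1(y'_1)+\dots+b_r(y'_r)\quad\text{whenever } d(y,y')\le h(y).$$
*Every vertex of $B_t$ has one neighbour at which $b_t$ is larger by $1$, and $\ell$ neighbours at which it is smaller by $1$.*

*Proof.* Represent each $y_t$ by a lattice in $F^2$ over the local ring at $w_t$, and take the standard lattice at every other point. This defines a vector bundle $E$ of rank two on the projective line. It is determined by $y$ up to twisting by divisors supported on the $w_t$. By the splitting theorem [11], $E\cong\mathcal O(a)\oplus\mathcal O(a-n)$ for a unique $n\ge0$. Put $h(y)=n$. All values of $n$ occur, since $A$ is a principal ideal domain.

If $h(y)=h(y')$, then the two bundles are isomorphic after a twist at $w_1$, and an isomorphism between them is an element of $GL_2(A)$. Every divisor of degree zero on the projective line is principal, so the stabilizer of $y$ is $\mathrm{Aut}(E)/\mathbf F_\ell^*$. This group is finite and contains the additive group $\mathrm{Hom}(\mathcal O(a-n),\mathcal O(a))$, of order $\ell^{n+1}$. This proves (a).

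For a line $\xi\subset F^2$ put $h_\xi(y)=2\deg(E\cap\xi)-\deg E$. Then $h=\max_\xi h_\xi$. The neighbours of $y_t$ correspond to the subsheaves of $E$ of colength one at $w_t$. Exactly one of these contains $E\cap\xi$, and which one it is depends only on $y_t$ and $\xi$. Passing to that subsheaf raises $h_\xi$ by $1$, and passing to any other lowers it by $1$. So $h_\xi$ is a sum of functions $b_t$ of the required kind.

For distinct lines $\xi,\xi'$, the inclusion $(E\cap\xi)\oplus(E\cap\xi')\subset E$ gives $h_\xi+h_{\xi'}\le0$. Thus $h=h_\xi$ wherever $h_\xi\ge0$. Choosing $\xi$ with $h_\xi(y)=h(y)$ proves (b). ∎

For the rest of this section assume that $N(i)\ne\emptyset$ for all $i$. Partition $I$ into non-empty *colour classes* $I_1,\dots,I_r$, so that adjacent vertices have different colours. Assume that $q_i$ depends only on the colour of $i$, and that
$$q_i\ge(\ell+1)\,2^r\,|I_t|\qquad\text{for } i\in I_t. \tag{$*$}$$
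Let $\Sigma=(\mathbf Z/2)^r$, with standard basis $\epsilon_1,\dots,\epsilon_r$. Write $\gamma^t$ for the $t$-th coordinate of $\gamma\in\Sigma$.

A *state* of colour $t$ is an object of one of the following two kinds.

- A triple $(e,a,\gamma)$, where $e$ is an oriented edge of $B_t$, $a\in I_t$ and $\gamma\in\Sigma$. Its *base* is the initial vertex $\iota e$, and its *label* is $\gamma$.
- A *spare* state $(v,j)$, where $v\in VB_t$ and $1\le j\le q_i-(\ell+1)2^r|I_t|$ for $i\in I_t$. Its base is $v$, and its label is $0$.

Let $\Omega$ be the set of tuples
$$\omega=(\kappa_1,\dots,\kappa_r;\ (c_i)_{i\in I}),$$
where $\kappa_t$ is a state of colour $t$ and $c_i\in\Sigma$. The bases of the $\kappa_t$ form a point $y(\omega)\in V$. We call $h(y(\omega))$ the *height* of $\omega$.

For $i\in I_t$ put
$$\beta_i(\omega)=\sum_{j\in N(i)}c_j^{\,t}\ \in\ \mathbf Z/2.$$
We say that $i$ is *displaced* at $\omega$ if $\kappa_t=(e,i,\gamma)$ with $\gamma^t=\beta_i(\omega)$. At most one vertex of each colour is displaced. The *pivot* of $i$ at $\omega$ is the terminal vertex $\tau e$ if $i$ is displaced, and the base of $\kappa_t$ otherwise.

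Declare two elements of $\Omega$ to be *$i$-adjacent* if

- they agree except possibly in the entries $\kappa_t$ and $c_i$,
- they give $i$ the same pivot, and
- they have the same value of $c_i+(\text{label of }\kappa_t)$.

This is an equivalence relation. We record three properties.

**(P1)** *An $i$-panel has $q_i$ chambers. The bases of colour $t$ that occur in it are the pivot $z$ and all the neighbours of $z$.*

Indeed $\beta_i$ is constant on the panel, and a chamber of the panel is determined by $\kappa_t$. This may be any state that gives pivot $z$. There are $(\ell+1)2^r(|I_t|-1)$ such triples with middle entry different from $i$. There are $(\ell+1)2^{r-1}$ with middle entry $i$ and $i$ not displaced. There are a further $(\ell+1)2^{r-1}$ with $i$ displaced, and their bases run through the neighbours of $z$. The spare states at $z$ bring the total to $q_i$.

**(P2)** *If $i$ and $j$ are adjacent in $\Delta$, then every $\{i,j\}$-residue is a grid.*

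The colours of $i$ and $j$ differ, and $c_j$ does not occur in $\beta_i$. So a move in a $j$-panel changes none of $\kappa_t$, $c_i$, $\beta_i$ and the pivot of $i$. The same holds with $i$ and $j$ exchanged. The two states can therefore be varied independently.

**(P3)** *Let $i\in I_t$, and let $\kappa_t$ be a triple. Let $k\in N(i)$ be displaced and have colour $u\ne t$. Define $\phi_{ik}\omega$ by adding $\epsilon_u$ both to $c_i$ and to the label of $\kappa_t$. Then $\phi_{ik}\omega$ is $i$-adjacent to $\omega$. Its displaced vertices are those of $\omega$ other than $k$.*

The only sums $\beta_j$ that change are those with $j\in N(i)\cap I_u$. The only vertex of colour $u$ that can be displaced is the middle entry of $\kappa_u$, which is $k$. The coordinate $\gamma^t$ of the label of $\kappa_t$ is unchanged. This proves (P3). Note that $\phi_{ik}$ alters no edge $e$ and no base.

The group $\Lambda$ acts on $\Omega$ through its action on the edges $e$ and the vertices $v$. It preserves all the adjacency relations.

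We also define a right action of $P$ on $\Omega$. For each $i$, each pivot $z$ and each value of $\beta_i$, choose a cyclic ordering of the $q_i$ states counted in (P1). Let $s_i$ replace $\kappa_t$ by the next state, adjusting $c_i$ so as to remain in the panel. By the proof of (P2), adjacent generators commute.

Choose $\omega_0\in\Omega$ all of whose states are triples, and let $\Omega_0$ be its component. The map $\pi\colon X\to\Omega_0$, $g\mapsto\omega_0g$, is bijective on panels and on grids. So it is a covering of 2-complexes, and it is the universal covering. Let $\Lambda_0$ be the stabilizer of $\Omega_0$ in $\Lambda$. Let $\Gamma\le\mathrm{Aut}(X)$ be the group of all lifts of elements of $\Lambda_0$.

**Theorem 3.2.** *The group $\Gamma$ is a non-uniform lattice. For each $n$ it has finitely many orbits of chambers of height at most $n$.*

*Proof.* We first show that $y\colon\Omega_0\to V$ is onto. Consider a chamber whose states are all triples, and fix a colour $t$.

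If some $i\in I_t$ is not displaced, then its pivot is the base of $\kappa_t$. By (P1) we can move this base to any neighbour, keeping a triple and leaving the other bases fixed. Otherwise $I_t=\{i\}$ and $i$ is displaced. In that case choose $k\in N(i)$ and first apply $\phi_{ki}$, after which $i$ is not displaced. Repeating these moves, we reach every point of $V$.

It follows that $\Lambda_0$ acts faithfully on $\Omega_0$, and that heights are unbounded on $\Omega_0$. By covering space theory,
$$\Gamma\backslash X=\Lambda_0\backslash\Omega_0,\qquad \Gamma_x\cong\Lambda_{\pi(x)}.$$
In particular $\Gamma$ has finite stabilizers and infinitely many orbits.

The set $\Lambda_0\backslash\Omega_0$ embeds in $\Lambda\backslash\Omega$. All fibres of $y\colon\Omega\to V$ have the same finite size $M$. So Lemma 3.1(a) gives the last assertion of the theorem, and also
$$\sum_{x\in\Gamma\backslash X}\frac1{|\Gamma_x|}\ \le\ M\sum_{y\in\Lambda\backslash V}\frac1{|\Lambda_y|}\ \le\ M\sum_{n\ge0}\ell^{-n-1}<\infty. \qquad ∎$$

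## 4 An infinite folding sequence

We transfer heights, states and the maps $\phi_{ik}$ to $X$ by means of $\pi$. A chamber far out in the cusp may have panels that contain no lower chamber. The maps $\phi_{ik}$ remove these obstructions one at a time, without changing the height.

**Theorem 4.1.** *Suppose that $N(i)\neq\emptyset$ for all $i$, and that no clique separates $\Delta$. Then the non-uniform lattice $\Gamma$ of Theorem 3.2 is finitely generated.*

*Proof.* No link $\mathrm{Lk}(i)$ is a clique, since otherwise it would separate $i$ from $N(i)$. Hence, given any clique, every vertex has a neighbour outside that clique.

**Step 0.** We define the sequence. Let $x$ be a chamber of height $n\ge4$. In a grid through $x$, the points $y$ stay within distance $4$ of $y(x)$. So by Lemma 3.1(b), the height on this grid is a function of the row plus a function of the column. We refer to this as *additivity*.

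Say that $i$ is *blocked* at $x$ if the $i$-panel of $x$ contains no chamber of height less than $n$. Let $U(x)$ be the set of blocked vertices. By (P1) and Lemma 3.1(b), a vertex $i\in I_t$ is blocked exactly when it is displaced and $b_t(\tau e)=b_t(\iota e)+1$. In particular, distinct blocked vertices have distinct colours, and $|U(x)|\le r$. Additivity and (P3) give the following two facts.

1. If $x'$ is $i$-adjacent to $x$ and also has height $n$, then $U(x')\cap\mathrm{St}(i)=U(x)\cap\mathrm{St}(i)$.
2. If $i\in U(x)$ and $k\in U(x)\cap N(i)$, then $\phi_{ik}x$ is defined, it has height $n$, and $U(\phi_{ik}x)=U(x)-\{k\}$.

For $n\ge4$ and $-1\le m\le r$, let $X_{n,m}$ consist of all chambers of height less than $n$, together with those chambers $x$ of height $n$ for which $|U(x)|\le m$. These sets are $\Gamma$-invariant and have finitely many orbits. Also $X_{n,r}=X_{n+1,-1}$, so they form an increasing sequence with union $X$.

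By Theorem 2.2 it suffices to prove that $Y'=X_{n,m}$ is folded from $Y=X_{n,m-1}$ for $0\le m\le r$. We verify the conditions of Lemma 2.1. Fix $x\in Y'-Y$ and write $U=U(x)$, so that $|U|=m$.

**Step 1.** We find the exits at $x$. Put
$$Q=\{i\in U: U\subset\mathrm{St}(i)\}.$$
This is a clique. If $i\notin U$, then the $i$-panel contains a lower chamber, so $i$ is an exit. If $i\in U-Q$, choose $k\in U\cap N(i)$. Then $\phi_{ik}x\in Y$ by fact 2, so again $i$ is an exit.

If $i\in Q$, then the $i$-panel contains no lower chamber. By fact 1, each of its chambers of height $n$ has every element of $U$ blocked. So this panel does not meet $Y$. Thus the set of exits is $I-Q$.

**Step 2.** We prove (F1). Let $i,j$ be adjacent exits.

Suppose that one of them, say $i$, is not in $U$. Take a lower chamber in the $i$-panel of $x$, and any chamber of $Y$ in the $j$-panel of $x$. By additivity, the fourth corner of the resulting square has height less than $n$. So $i$ and $j$ are linked.

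Suppose next that $i,j\in U$, and that we can choose $k\in U\cap N(i)$ and $k'\in U\cap N(j)$ with $k\ne k'$. Then
$$x,\quad \phi_{ik}x,\quad \phi_{jk'}x,\quad \phi_{ik}\phi_{jk'}x$$
are the corners of a square. By fact 2 the last three lie in $Y$. So $i$ and $j$ are linked in this case too.

There remains the case where $i,j\in U$ and
$$U\cap N(i)=U\cap N(j)=\{k\}$$
for some $k$. Call such an edge $ij$ *exceptional*. Let $Q'$ be the union of $Q$ with the set of ends of all exceptional edges.

We claim that $Q'$ is a clique. Each element of $Q'$ has at most one non-neighbour in $U$. If $i$ is an end of an exceptional edge, then its non-neighbour $k$ has at least two non-neighbours in $U$, so $k\notin Q'$. This proves the claim.

Consequently $\Delta-Q'$ is non-empty and connected. All its vertices are exits, and none of its edges is exceptional. So its vertices are joined by chains of linked exits. Any other exit lies in $Q'-Q$ and has a neighbour outside $Q'$. The edge to that neighbour is not exceptional, so the two are linked. This proves (F1).

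**Step 3.** We prove (F2). Let $x'\in Y'-Y$ be $i$-adjacent to $x$, where $i\in Q$. By fact 1 we have $U(x')\supset U$. Both sets have $m$ elements, so $U(x')=U$. Choose a neighbour $j$ of $i$ outside $Q$.

If $j\notin U$, take a lower chamber in the $j$-panel of $x$, and complete it to a square on the edge $xx'$. By additivity both new corners have height less than $n$.

If $j\in U$, choose $k\in U\cap N(j)$. The chambers $x$ and $x'$ have the same state in the colour of $j$, and $\phi_{jk}$ changes that state in the same way for both. So $\phi_{jk}x$ and $\phi_{jk}x'$ complete a square on the edge $xx'$. By fact 2 they both lie in $Y$. ∎

**Corollary 4.2.** *Let $p\ge5$. The group $\mathrm{Aut}(I_{p,q})$ contains a finitely generated non-uniform lattice if $q\ge24\lceil p/3\rceil$. If $p$ is even, it contains one whenever $q\ge6p$.*

*Proof.* The $p$-cycle satisfies the hypotheses of Theorem 4.1. Take $\ell=2$. For even $p$, use two colour classes of size $p/2$, so that $(*)$ reads $q\ge6p$.

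In general, colour the vertices $1,2,3,1,2,3,\dots$ in order around the cycle. If $p\equiv1\pmod 3$, change the colour of the last vertex to $2$. Each of the three classes has at most $\lceil p/3\rceil$ elements, so $(*)$ holds when $q\ge24\lceil p/3\rceil$. ∎

Since $24\lceil p/3\rceil\le8p+16$, this is the result stated in the abstract. By Gandini's theorem [9], none of these lattices is finitely presented.

## 5 Obstructions

The hypothesis on separating cliques cannot be removed. This leads to a classification when the panels are large.

**Theorem 5.1.** *Let $r=|I|$, and suppose that $q_i\ge r\,2^{r+1}$ for all $i$. Then $\mathrm{Aut}(X)$ contains a finitely generated non-uniform lattice if and only if $\Delta$ is not complete and no clique separates $\Delta$. These conditions are necessary for all values $q_i\geq 2$.*

*Proof.* Suppose that the conditions hold. Delete the vertices that are adjacent to all other vertices. The remaining graph satisfies the hypotheses of Theorem 4.1. The building $X$ is the product of the corresponding building with a finite one, and a non-uniform lattice on the first factor is also one on $X$. So we may assume that no vertex was deleted.

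Give every vertex its own colour, and let $\ell$ be a power of $2$ with $r\le\ell<2r$. Then $(*)$ holds, and Theorem 4.1 provides the lattice.

Conversely, if $\Delta$ is complete then $X$ is finite. Suppose that a clique $J$ separates $\Delta$. Then $P$ is a proper amalgam over the finite group $P_J$. Its Bass–Serre tree $T$ has the $J$-residues as edges, has no vertex of valency one, and is acted on by $\mathrm{Aut}(X)$. Let $\Gamma$ be a finitely generated lattice. Its edge stabilizers in $T$ are finite, and it preserves a subtree $T_0$ with finitely many orbits of edges.

Suppose that an edge $e$ lies outside $T_0$. Infinitely many edges are separated from $T_0$ by $e$. An element of $\Gamma$ taking one of these edges to another, or to itself, must fix $e$. So they represent infinitely many orbits, with stabilizers of order at most $|\Gamma_e|$. This is impossible in a lattice. Hence $T_0=T$, and $\Gamma$ is uniform. ∎

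When the panels are small compared with the polygons, there is a complexity which forces the folding to stop. We now regard $I_{p,q}$ as a polygonal complex, whose chambers are its 2-cells. The $p$ edges of a chamber have distinct types.

We use the following theorem of McCammond and Wise [14, Theorem 9.4]. A $C(4)$–$T(4)$ disc diagram is a single vertex, a single 2-cell or a ladder, or else it contains at least three spurs or shells. Here a *shell* is a 2-cell whose boundary consists of a subpath of the boundary of the diagram, called its *outer path*, and at most two internal arcs. In a reduced diagram over $I_{p,q}$ every interior vertex has valency at least $4$. So the theorem applies, and the outer path of a shell has at least $p-2$ edges.

**Theorem 5.2.** *If $p>2q$, then every finitely generated lattice in $\mathrm{Aut}(I_{p,q})$ is uniform.*

*Proof.* Let $\Gamma$ be such a lattice. Since it is finitely generated, it preserves a connected subcomplex $Y$ with finitely many orbits of cells. Let $\eta(Y)$ be the number of orbits of pairs $(e,C)$, where $e$ is an edge of $Y$ and $C$ is a chamber that contains $e$ and is not in $Y$.

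Suppose that a chamber $C$ not in $Y$ has at least $p-2$ edges in $Y$. Replace $Y$ by $Y\cup\Gamma C$. This removes at least $p-2$ orbits of pairs, because the edges of $C$ have distinct types. It introduces at most two orbits of edges, and hence at most $2(q-1)$ orbits of pairs. So $\eta$ drops by at least $p-2q>0$. After finitely many steps, $Y$ contains every chamber that has $p-2$ edges in $Y$.

Let $\alpha$ be a geodesic in the 1-skeleton joining vertices $u,v\in Y$. Choose a path $\beta$ in $Y$ from $u$ to $v$ and a disc diagram bounded by $\alpha$ and $\beta$. Make these choices so that the area is least, and then so that $\beta$ is shortest.

No spur or outer path of a shell lies along $\alpha$, since $\alpha$ is a geodesic and $p-2>2$. None lies along $\beta$ either: a spur could be removed, and a shell would lie in $Y$, so that $\beta$ could be pushed across it. Thus every spur or shell has $u$ or $v$ in the interior of its outer path, and there are at most two of them. The diagram is therefore a single cell or a ladder from $u$ to $v$. It follows that $\alpha$ lies within distance $p$ of $Y$.

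So $Y$ is quasiconvex in the hyperbolic graph $I_{p,q}^{(1)}$. Consequently, for any vertex $w$, the set of vertices of $Y$ nearest to $w$ has uniformly bounded diameter. The stabilizer $\Gamma_w$ preserves this set, so it moves some vertex of $Y$ a bounded distance. The action is proper, and $Y$ has finitely many orbits of vertices. Hence the orders of the groups $\Gamma_w$ are bounded, and so are the orders of the chamber stabilizers. A lattice with bounded stabilizers is uniform. ∎

**Corollary 5.3.** *For $p\ge5$, let $q(p)$ be the least $q$ for which $\mathrm{Aut}(I_{p,q})$ contains a finitely generated non-uniform lattice. Then $p/2\le q(p)\le 8p+16$.*

*Proof.* Combine Corollary 4.2 and Theorem 5.2. ∎
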